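\documentclass[a4paper,11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\newcommand{\R}{\mathbb{R}}
\DeclareMathOperator{\osc}{osc}

\begin{document}

\title{\bf A Short Proof of Global Existence and Large-time Behavior for the One-dimensional Viscous Radiative and Reactive Gas on the Line}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Liao and Zhao proved that the Cauchy problem for a one-dimensional viscous radiative and reactive gas has a global solution for large initial data, and that this solution tends to the constant equilibrium. We give a short and self-contained proof of their theorem. After a normalization on unit intervals, the specific volume solves a damped linear ordinary differential equation, which bounds it from both sides. A single inequality for diffusive fluxes then gives the upper bound on the temperature, together with all the higher-order estimates for the velocity, the temperature and the reactant.
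\end{abstract}

\section{Introduction}

We study the one-dimensional flow of a viscous, heat-conducting gas that radiates and burns. In the Lagrangian mass coordinate $x\in\R$, its specific volume $v$, velocity $u$, temperature $\theta$ and reactant mass fraction $z$ satisfy
\begin{equation}\label{sys}
\begin{aligned}
v_t&=u_x,\\
u_t+p_x&=\Big(\frac{\mu u_x}{v}\Big)_x,\\
e_t+pu_x&=\Big(\frac{\kappa\theta_x}{v}\Big)_x+\frac{\mu u_x^2}{v}+\lambda\phi z,\\
z_t&=\Big(\frac{dz_x}{v^2}\Big)_x-\phi z.
\end{aligned}
\end{equation}
The pressure, internal energy, heat conductivity and reaction rate are
\begin{equation}\label{const}
p=\frac{R\theta}{v}+\frac a3\theta^4,\quad e=C_v\theta+av\theta^4,\quad
\kappa=\kappa_1+\kappa_2v\theta^b,\quad \phi=K\theta^\beta\exp\Big(-\frac A\theta\Big).
\end{equation}
Here $\mu,\lambda,d,R,a,C_v,\kappa_1,\kappa_2,b,K,A$ are positive constants and $\beta\ge0$. We prescribe
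\begin{equation}\label{data}
(v,u,\theta,z)|_{t=0}=(v_0,u_0,\theta_0,z_0),
\end{equation}
with limit $(1,0,1,0)$ as $|x|\to\infty$, and we write $U=(v-1,u,\theta-1,z)$ and $U_0=U(0)$. A \emph{strong solution} on $[0,T]$ is a solution with $\inf v>0$, $\inf\theta>0$ and
\[
U\in C([0,T];H^1),\qquad (u,\theta-1,z)\in L^2(0,T;H^2),\qquad U_t\in L^2(0,T;L^2).
\]

The earlier results for large data fall into two groups.
\begin{itemize}
\item On a bounded interval, the problem with prescribed stress at the ends was solved by Umehara and Tani \cite{UT1,UT2}, and the problem with fixed ends by Ducomet \cite{Du}. Jiang and Zheng \cite{JZ1,JZ2} treated both for $b\ge2$ and $0\le\beta<b+9$.
\item On the line, Liao and Zhao \cite{LZ} obtained global existence and convergence to equilibrium for $b>\frac{11}3$ and $0\le\beta<b+9$, assuming also $u_t|_{t=0}\in L^2$. Liao \cite{Liao} shortened their argument, dropped that assumption and reached $b>\frac{12}7$. For the ideal gas, the corresponding theory is due to Kazhikhov and Shelukhin \cite{KS}, Jiang \cite{Jiang}, and Li and Liang \cite{LL}.
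\end{itemize}
Our purpose is to give a simpler proof of the theorem of Liao and Zhao, in the following form.

\begin{theorem}\label{main}
Assume that
\begin{itemize}
\item $b\ge3$ and $0\le\beta<b+9$;
\item $U_0\in H^1(\R)$, $z_0\in L^1(\R)$, $\inf v_0>0$, $\inf\theta_0>0$ and $0\le z_0\le1$.
\end{itemize}
Then \eqref{sys}--\eqref{data} has a unique global strong solution. It satisfies
\begin{equation}\label{bounds}
C^{-1}\le v\le C,\qquad C^{-1}\le\theta\le C,\qquad 0\le z\le1\qquad\text{on }[0,\infty)\times\R,
\end{equation}
\begin{equation}\label{energy}
\sup_{t\ge0}\|U(t)\|_{H^1}^2+\int_0^\infty\Big(\|v_x\|_{L^2}^2+\|(u_x,\theta_x,z_x)\|_{H^1}^2\Big)dt\le C,
\end{equation}
where $C$ depends only on the constants of the model, $\|U_0\|_{H^1}$, $\|z_0\|_{L^1}$, $\inf v_0$ and $\inf\theta_0$. Moreover,
\begin{equation}\label{decay}
\lim_{t\to\infty}\big(\|U(t)\|_{L^\ell}+\|U_x(t)\|_{L^2}\big)=0\qquad\text{for every }\ell\in(2,\infty].
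\end{equation}
\end{theorem}

\begin{remark}
Theorem \ref{main} contains \cite[Theorem 1.1]{LZ}. The statement is covered by \cite{Liao}, and our contribution is the proof. The only substantial result we quote is an abstract local existence theorem. Remark \ref{smallb} lists the small changes that extend the proof to the whole range $b>\frac{12}7$.
\end{remark}

We now compare our proof with the earlier ones. The difficulty is to bound $v$ and $\theta$ from both sides, uniformly in time. In \cite{LZ}, $v$ is bounded through a representation formula with a cut-off function, and a second formula is used for small times. The upper bound on $\theta$ comes from a system of inequalities between four auxiliary functionals. Three more energy estimates control $u_{xx}$, $\theta_{xx}$ and $z_{xx}$, and the lower bound on $\theta$ is obtained last, inside a stepwise continuation argument.

The simplest proof we know is Liao's \cite{Liao}. It keeps the treatment of $v$, and removes two of the functionals by estimating $v_x$ and then $u_x$ in terms of $N=\sup\theta$. It still tests the temperature equation with the time derivative of the Kirchhoff transform, as Kawohl did \cite{Ka}, and has eight remainder terms to estimate. We keep Liao's order $v_x$, $u_x$, $\theta_x$ and make three changes.
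\begin{itemize}
\item[(i)] On a unit interval we multiply $v$ by the integrating factor of \cite{KS} and divide by the integral of the product. The unknown stress at the endpoint cancels, and the radiation pressure enters only through its oscillation. One linear equation then gives both bounds on $v$, at all times and all points (Lemma \ref{volume}). Localization to unit intervals is due to Jiang \cite{Jiang}. Guo and Song \cite{GS}, for radiative magnetohydrodynamics, also use the small oscillation of the radiation pressure at times of small dissipation.
\item[(ii)] The uniform lower bound on $\theta$ is proved right after this, before any higher-order estimate (Lemma \ref{lower}). All coefficients then behave like pure powers of $\theta$, and no special continuation argument is needed.
\item[(iii)] The equations for $u$, $\theta$ and $z$ all have the form $\omega w_t-q_x=f$, with a flux $q=k(v,w)w_x$. We estimate $q$ once, with the multiplier $kw_t$ (Lemma \ref{flux}). For $w=\theta$ this is Kawohl's multiplier without its part containing $u_x$, and it leaves a single commutator. This one lemma replaces the auxiliary functionals and all the separate higher-order estimates. It leads to
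\[
N^{2b+6}\le C\big(N^{b+6}+N^{b+\beta-3}\big),
\]
which bounds $N$ when $\beta<b+9$.
\end{itemize}

Section 2 contains the a priori estimates, and Section 3 completes the proof of Theorem \ref{main}.

\bigbreak
\noindent{\bf Notations:}\quad Constants $C$ depend only on the quantities listed in Theorem \ref{main}, and never on $T$. We write $X\lesssim Y$ for $X\le CY$, and $X\sim Y$ for $X\lesssim Y\lesssim X$. The norm of $L^2(\R)$ is $\|\cdot\|$. Unless indicated otherwise, $\int$ is over $\R$, $\iint$ is over $(0,T)\times\R$, and $\sup_t$ is over $[0,T]$. We put $\osc_If=\max_If-\min_If$, and recall that
\begin{equation}\label{sob}
\|f\|_{L^\infty}^2\le\|f\|\,\|f_x\|\qquad\text{for }f\in H^1(\R).
\end{equation}

\section{A priori estimates}

Throughout this section the hypotheses of Theorem \ref{main} hold, and $U$ is a strong solution on $[0,T]$ with $T<\infty$. We set
\[
\sigma=\frac{\mu u_x}{v}-p,\qquad J=\frac{\kappa\theta_x}{v},\qquad
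V(t)=\int\Big(\frac{\mu u_x^2}{v\theta}+\frac{\kappa\theta_x^2}{v\theta^2}\Big)dx,
\]
\[
\eta=\frac{u^2}2+C_v(\theta-1-\ln\theta)+R(v-1-\ln v)+\frac a3v(\theta-1)^2(3\theta^2+2\theta+1).
\]
We begin with the usual estimates for the reactant and the entropy (cf.\ \cite{Chen,LZ}).

\begin{lemma}\label{basic}
We have $0\le z\le1$ and
\begin{gather}
\int z(t)+\int_0^t\!\!\int\phi z=\int z_0,\qquad \sup_t\|z\|^2+\iint\frac{z_x^2}{v^2}\lesssim1,\label{zest}\\
\sup_t\int\eta+\int_0^TV\,dt\lesssim1.\label{ent}
\end{gather}
\end{lemma}

\begin{proof}
Testing the last equation of \eqref{sys} with $\min\{z,0\}$, $(z-1)_+$ and $z$ gives $0\le z\le1$ and the second part of \eqref{zest}. For the first part, test with $\exp(-|x|/n)$ and let $n\to\infty$. The diffusion term disappears, because the derivative of this function has $L^2$ norm $n^{-1/2}$.

The entropy $S=C_v\ln\theta+R\ln v+\frac43av\theta^3$ satisfies $\theta S_t=e_t+pu_x$. With $\bar p=R+\frac a3$, the function $\eta$ equals $\frac12u^2+e-S+\bar pv$ up to a constant. Hence
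\[
\eta_t+\frac{\mu u_x^2}{v\theta}+\frac{\kappa\theta_x^2}{v\theta^2}
=\Big((\sigma+\bar p)u+\Big(1-\frac1\theta\Big)J\Big)_x+\Big(1-\frac1\theta\Big)\lambda\phi z.
\]
The last term is at most $\lambda\phi z$, so integration and \eqref{zest} give \eqref{ent}.
\end{proof}

The next lemma collects what \eqref{ent} says on intervals of length one.

\begin{lemma}\label{cells}
For every $t\in[0,T]$ and every interval $I=[j,j+1]$,
\begin{gather}
\int_Iv\sim1,\qquad\int_I\theta\sim1,\qquad\int_I\big(|u|+v\theta^4\big)\lesssim1,\label{means}\\
\sup_x\theta^4\lesssim1+V,\qquad \osc_I\theta^4\lesssim V^{1/2}+V.\label{osc}
\end{gather}
There are also constants $\delta\in(0,\frac12]$ and $L\ge1$, with $\delta\sim1$ and $L\sim1$, such that the set
\[
\mathcal G=\{t\in[0,T]:\ \inf\nolimits_x\theta(t,x)\ge\delta\}
\]
contains $0$ and meets every interval $[t-L,t]\subset[0,T]$ in a set of measure at least $1$.
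\end{lemma}

\begin{proof}
The bounds \eqref{means} follow from \eqref{ent}, Jensen's inequality and $v\theta^4\lesssim v+\eta$. Since $\kappa\ge\kappa_1$,
\[
\osc_I\theta^2\le2\int_I\theta|\theta_x|\le2\Big(\int_Iv\theta^4\Big)^{1/2}\Big(\int_I\frac{\theta_x^2}{v\theta^2}\Big)^{1/2}\lesssim V^{1/2}.
\]
As $\theta$ takes the value $\int_I\theta$ somewhere in $I$, it follows that
\[
C^{-1}-CV^{1/2}\le\theta^2\le C+CV^{1/2}.
\]
These two displays give \eqref{osc}. They also show that, for a small $\delta\le\min\{\frac12,\inf\theta_0\}$, every $t$ with $V(t)\le\delta$ lies in $\mathcal G$. The remaining times have measure at most $C/\delta$ by \eqref{ent}, so we take $L=1+C/\delta$.
\end{proof}

We can now bound the specific volume.

\begin{lemma}\label{volume}
We have $v\sim1$ on $[0,T]\times\R$.
\end{lemma}

\begin{proof}
For $x\in I=[j,j+1]$ put
\[
h(t,x)=v(t,x)\exp\Big(-\frac1\mu\int_j^xu(t,y)\,dy\Big),\qquad r=\frac{h}{\int_Ih}.
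\]
Then $\int_Ir=1$, and $r\sim v$ by \eqref{means}. From $\mu(\ln v)_t=\sigma+p$ and $u_t=\sigma_x$ we get $\mu h_t=(p+\sigma(t,j))h$. The term $\sigma(t,j)$ does not depend on $x$, so it cancels in the quotient:
\[
\mu r_t=r\Big(p-\int_Irp\Big).
\]
We write this as
\begin{equation}\label{ode}
\mu r_t+\gamma r=R\theta\,\frac rv,\qquad
\gamma=R\int_I\theta\,\frac rv-\frac a3\Big(\theta^4-\int_Ir\theta^4\Big).
\end{equation}
The first term of $\gamma$ is $\sim1$ by \eqref{means}. Since $r$ is a probability density on $I$, the last bracket is at most $\osc_I\theta^4$ in absolute value. By \eqref{osc} and Young's inequality, $C^{-1}-CV\le\gamma\le C+CV$. By \eqref{ent}, for fixed $x$ the function $E(t,s)=\exp(-\mu^{-1}\int_s^t\gamma\,d\tau)$ therefore satisfies
\[
\exp\big(-C(t-s)\big)\lesssim E(t,s)\lesssim\exp\big(-(t-s)/C\big),\qquad 0\le s\le t\le T.
\]
Solving \eqref{ode} and using $r\sim v$, we find
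\[
v(t,x)\sim E(t,0)+\int_0^tE(t,s)\,\theta(s,x)\,ds.
\]
The right side is $\lesssim1$, because $\theta\lesssim1+V$ and $\int_0^TV\lesssim1$. If $t\le L$, its first term is $\gtrsim1$. If $t>L$, the integral over $\mathcal G\cap[t-L,t]$ is $\gtrsim1$. No constant depends on $j$.
\end{proof}

For the lower bound on $\theta$ we use the classical completion of the square, as in \cite[Lemma 2.14]{LZ}, starting from a time in $\mathcal G$.

\begin{lemma}\label{lower}
We have $\theta\gtrsim1$ on $[0,T]\times\R$.
\end{lemma}

\begin{proof}
Fix $s\in\mathcal G$. For $t\ge s$ put
\[
m(t)=\big(\delta^{-1}+\Lambda(t-s)\big)^{-1},\qquad \psi=e(v,m)-e(v,\theta),
\]
where $\Lambda>0$ is chosen below. Then $\psi>0$ exactly where $\theta<m$. This set is empty at time $s$. It stays in a fixed bounded interval, since $m\le\frac12$ and $\theta-1\in C([0,T];H^1)$. On this set $0<am^4+p\lesssim m$, so the third equation of \eqref{sys} gives
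\[
\psi_t+J_x=e_\theta(v,m)m'+(am^4+p)u_x-\frac{\mu u_x^2}{v}-\lambda\phi z\le-C_v\Lambda m^2+Cm^2.
\]
Choose $\Lambda=C/C_v$. For almost every $t$ we have $\theta(t)\in C^1$, and on each component $(x_1,x_2)$ of $\{\theta(t)<m(t)\}$ we have $J(x_1)\le0\le J(x_2)$. Hence
\[
\frac d{dt}\int\psi_+\le-\int_{\{\theta<m\}}J_x\le0,
\]
and $\theta\ge m$ on $[s,T]\times\R$. By Lemma \ref{cells}, every $t\in[0,T]$ has some $s\in\mathcal G$ with $0\le t-s\le L$. Thus $\theta\ge(\delta^{-1}+\Lambda L)^{-1}$.
\end{proof}

From now on let
\[
N=\sup_{[0,T]\times\R}\theta\in[1,\infty).
\]
Lemmas \ref{volume} and \ref{lower} give $e_\theta\sim p_\theta\sim\theta^3$ and $\kappa/v\sim\theta^b$. Since $b\ge3$, \eqref{ent} yields
\begin{equation}\label{diss}
\iint u_x^2\lesssim N,\qquad \iint\theta\theta_x^2\lesssim\iint\theta^{b-2}\theta_x^2\lesssim1.
\end{equation}
The following estimate is Liao's \cite[Lemma 2.7]{Liao}. The lower bound on $\theta$ shortens its proof.

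\begin{lemma}\label{vx}
We have $\displaystyle\sup_t\|v_x\|^2+\iint\theta v_x^2\lesssim N$.
\end{lemma}

\begin{proof}
Let $g=v_x/v$ and $G=\sup_t\|g\|^2+\iint\theta g^2$. From $g_t=(u_x/v)_x$ and $\mu g_t-u_t=p_x=p_\theta\theta_x-R\theta g/v$ we obtain
\[
\frac d{dt}\int\Big(\frac\mu2g^2-ug\Big)+\int\frac{R\theta g^2}{v}=\int\frac{u_x^2}{v}+\int p_\theta\theta_xg.
\]
By \eqref{osc}, \eqref{ent} and $\theta\gtrsim1$, we have $\iint\theta^4g^2\lesssim\int_0^T(1+V)\|g\|^2dt\lesssim G$. Integrating the identity in time, and using $\|u\|\lesssim1$ and \eqref{diss}, we get
\[
G\lesssim N+\Big(\iint\theta^2\theta_x^2\Big)^{1/2}\Big(\iint\theta^4g^2\Big)^{1/2}\lesssim N+(NG)^{1/2}.
\]
Hence $G\lesssim N$.
\end{proof}

We turn to the three parabolic equations. Each of them reads
\begin{equation}\label{par}
\omega w_t-q_x=f,\qquad q=k(v,w)\,w_x,
\end{equation}
with the following entries:
\[
\renewcommand{\arraystretch}{1.3}
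\begin{array}{c|c|c|c}
w&\omega&k&f\\ \hline
u&1&\mu/v&-p_x\\
\theta&e_\theta&\kappa_1/v+\kappa_2\theta^b&\mu u_x^2/v-\theta p_\theta u_x+\lambda\phi z\\
z&1&d/v^2&-\phi z
\end{array}
\]
In all three cases
\begin{equation}\label{struct}
k\gtrsim\omega\gtrsim1,\qquad |k_v|\lesssim1,
\end{equation}
where for $w=\theta$ we use $b\ge3$. Define the finite quantities
\[
Y(w)=\sup_t\|q\|^2+\iint\big(w_t^2+q_x^2\big),\qquad Q(w)=\iint q^2.
\]
By \eqref{sob},
\begin{equation}\label{qinf}
\int_0^T\|q\|_{L^\infty}^2dt\le\big(Q(w)Y(w)\big)^{1/2}.
\end{equation}

\begin{lemma}[Flux estimate]\label{flux}
For each $w\in\{u,\theta,z\}$,
\begin{equation}\label{fluxest}
Y(w)\lesssim1+\iint\frac k\omega f^2+N^2Q(w).
\end{equation}
\end{lemma}

\begin{proof}
Since $v_t=u_x$, the chain rule gives
\begin{equation}\label{comm}
q_t=(kw_t)_x+k_v\,(u_xw_x-v_xw_t).
\end{equation}
The terms containing $k_w$ cancel. By mollification, \eqref{comm} holds in distributions, because $v$ and $w$ are continuous with first derivatives in $L^2$. The last term lies in $L^2(0,T;L^1)$, so $q_t\in L^2(0,T;H^{-1})$. As $q\in L^2(0,T;H^1)$, we may test \eqref{comm} with $2q$. Squaring \eqref{par} gives $2\omega w_tq_x=\omega^2w_t^2+q_x^2-f^2$, and therefore
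\[
\frac d{dt}\|q\|^2+\int\frac k\omega\big(\omega^2w_t^2+q_x^2\big)=\int\frac k\omega f^2+2\int k_v(u_xw_x-v_xw_t)\,q.
\]
Integrating in time and using \eqref{struct}, we obtain
\[
Y\lesssim1+\iint\frac k\omega f^2+\int_0^T\big(\|u_x\|\,\|q\|+\|v_x\|\,\|w_t\|\big)\|q\|_{L^\infty}\,dt.
\]
By \eqref{diss} and Lemma \ref{vx}, the bracket has $L^2(0,T)$ norm $\lesssim(NY)^{1/2}$. By \eqref{qinf}, the last integral is then $\lesssim N^{1/2}Q^{1/4}Y^{3/4}$. Young's inequality gives \eqref{fluxest}.
\end{proof}

Applying this lemma three times gives all the remaining estimates.

\begin{lemma}\label{close}
We have $N\lesssim1$ and
\begin{equation}\label{all}
\sup_t\|U\|_{H^1}^2+\int_0^T\Big(\|v_x\|^2+\|(u_x,\theta_x,z_x)\|_{H^1}^2+\|(u_t,\theta_t,z_t)\|^2\Big)dt\lesssim1.
\end{equation}
\end{lemma}

\begin{proof}
\emph{The velocity.} By \eqref{diss} and Lemma \ref{vx},
\[
Q(u)\lesssim N,\qquad \iint p_x^2\lesssim\iint\big(\theta^6\theta_x^2+\theta^2v_x^2\big)\lesssim N^5.
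\]
So \eqref{fluxest} gives $Y(u)\lesssim N^5$, and \eqref{qinf} gives
\[
\iint u_x^4\lesssim Y(u)\big(Q(u)Y(u)\big)^{1/2}\lesssim N^8.
\]

\emph{The temperature.} Here $k/\omega\lesssim N^{b-3}$. By \eqref{diss}, \eqref{zest} and $0\le z\le1$,
\[
Q(\theta)\lesssim\iint\theta^{2b}\theta_x^2\lesssim N^{b+2},\qquad
\iint f^2\lesssim\iint\big(u_x^4+N^8u_x^2+N^\beta\phi z\big)\lesssim N^9+N^\beta.
\]
So \eqref{fluxest} gives $Y(\theta)\lesssim N^{b+6}+N^{b+\beta-3}$. Conversely, as in \cite{LZ}, the flux controls $N$. On each unit interval $I$, \eqref{means} and Lemma \ref{volume} give
\[
\osc_I\theta^{b+3}\lesssim\int_I\theta^2|J|\le\Big(\int_I\theta^4\Big)^{1/2}\|J\|\lesssim Y(\theta)^{1/2},\qquad \min_I\theta\lesssim1.
\]
Therefore
\begin{equation}\label{N}
N^{2b+6}\lesssim1+Y(\theta)\lesssim N^{b+6}+N^{b+\beta-3}.
\end{equation}
Both exponents on the right are less than $2b+6$, since $\beta<b+9$. Hence $N\lesssim1$, and $Y(w)+Q(w)\lesssim1$ for $w=u,\theta$.

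\emph{The reactant.} Now $\phi\lesssim1$, so \eqref{zest} gives $Q(z)+\iint\phi^2z^2\lesssim1$. Thus $Y(z)\lesssim1$ by \eqref{fluxest}.

It remains to collect terms. Since $v\sim\theta\sim1$, Lemma \ref{basic} bounds $\sup_t\|U\|$, and Lemma \ref{vx} bounds the terms with $v_x$. The bounds on $Y(w)$ and $Q(w)$ control $w_x$ and $w_t$. Finally, $kw_{xx}=q_x-k_xw_x$ and $\|k_x\|\lesssim\|v_x\|+\|\theta_x\|\lesssim1$. So $\|w_{xx}\|\lesssim\|q_x\|+\|q\|_{L^\infty}$, and \eqref{qinf} completes the proof of \eqref{all}.
\end{proof}

\section{Proof of Theorem \ref{main}}

\noindent{\bf Step 1: Local solutions.}\quad Local solvability in $H^1$ is standard and is taken as known in \cite{LZ,Liao}. For completeness we deduce it from the theorem of Cl\'ement and Li \cite{CL} (see also \cite[Section 2]{KPW}), in the following form.

\begin{quote}
Let $X_1\hookrightarrow X_0$ be densely embedded Hilbert spaces, let $X=(X_0,X_1)_{1/2,2}$, and put
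\[
\mathbb E_\tau=H^1(0,\tau;X_0)\cap L^2(0,\tau;X_1)\hookrightarrow C([0,\tau];X).
\]
Let $\mathcal O\subset X$ be open and let $(\mathcal A,\mathcal F):\mathcal O\to\mathcal L(X_1,X_0)\times X_0$ be locally Lipschitz. Suppose that for all $U\in\mathcal O$, $\tau<\infty$ and $f\in L^2(0,\tau;X_0)$, the problem $W_t+\mathcal A(U)W=f$, $W(0)=0$ has a unique solution in $\mathbb E_\tau$. Then for each $U_0\in\mathcal O$ there is $\tau>0$ such that $U_t+\mathcal A(U)U=\mathcal F(U)$, $U(0)=U_0$ has a unique solution in $\mathbb E_\tau$.
\end{quote}

Take $X_0=H^1\times(L^2)^3$ and $X_1=H^1\times(H^2)^3$, so that $X=(H^1)^4$. Let $\mathcal O$ be defined by $\inf v>0$ and $\inf\theta>0$. With primes denoting $x$-derivatives, \eqref{sys} corresponds to
\begin{align*}
\mathcal A(U)W&=-\Big(W_2',\ \Big(\frac{\mu W_2'}{v}\Big)',\ \frac1{e_\theta}\Big[\Big(\frac{\kappa W_3'}{v}\Big)'+\frac{\mu u'W_2'}{v}\Big],\ \Big(\frac{dW_4'}{v^2}\Big)'\Big),\\
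\mathcal F(U)&=\Big(0,\ -p',\ \frac{\lambda\phi z-\theta p_\theta u'}{e_\theta},\ -\phi z\Big).
\end{align*}
These maps are locally Lipschitz because $H^1(\R)\subset L^\infty(\R)$. The linear problem is triangular: solve first for $W_2$, and then for $W_1$, $W_3$, $W_4$. Each operator $-\omega^{-1}\partial_x(k\,\partial_x)$ is self-adjoint and nonnegative in $L^2(\omega\,dx)$ with domain $H^2$, so the spectral theorem gives the required solvability. Hence there is a unique strong solution on a maximal interval $[0,T_*)$.

\medskip
\noindent{\bf Step 2: Global existence.}\quad The estimates of Section 2 hold for every $T<T_*$, with constants independent of $T$. Suppose $T_*<\infty$. Then \eqref{all} and $v_t=u_x$ give $U\in\mathbb E_{T_*}$, so $U(t)$ converges in $H^1$ as $t\uparrow T_*$. The limit lies in $\mathcal O$ by Lemmas \ref{volume} and \ref{lower}. Step 1 then continues the solution beyond $T_*$, a contradiction. Thus $T_*=\infty$, and Section 2 gives \eqref{bounds}, \eqref{energy}, and \eqref{all} with $T=\infty$. The identity in \eqref{zest} and Scheff\'e's lemma also show that $z\in C([0,\infty);L^1)$.

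\medskip
\noindent{\bf Step 3: Large-time behavior.}\quad By \eqref{all}, the function $\|U_x(t)\|^2$ is integrable on $(0,\infty)$, and so is its derivative
\[
\frac d{dt}\|U_x\|^2=2\int\big(v_xu_{xx}-u_tu_{xx}-\theta_t\theta_{xx}-z_tz_{xx}\big).
\]
Hence $\|U_x(t)\|\to0$. As $\|U(t)\|$ is bounded, \eqref{sob} gives $\|U(t)\|_{L^\infty}\to0$. Interpolation between $L^2$ and $L^\infty$ yields \eqref{decay}. \qed

\begin{remark}\label{smallb}
Lemmas \ref{basic}--\ref{lower} hold for every $b>0$. For $\frac{12}7<b<3$, three changes give the rest of the range of \cite{Liao}. The first and the third come from that paper.
\begin{itemize}
\item Since $v\sim1$, we have $\osc_I\theta^{(b+4)/2}\lesssim V^{1/2}$, so $\theta^{b+4}\lesssim1+V$. In Lemma \ref{vx}, bound $\iint\theta^3|\theta_xg|$ by $(\iint\theta^{2-b}\theta_x^2)^{1/2}(\iint\theta^{b+4}g^2)^{1/2}$. This is again $\lesssim(NG)^{1/2}$, because $4-2b\le1$.
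\item For $w=\theta$, replace $q_x^2$ by $(k/\omega)q_x^2$ in the definition of $Y$. Then $\iint q_x^2\lesssim N^{3-b}Y$, and the last term of \eqref{fluxest} becomes $N^{5-b}Q(\theta)\lesssim N^7$.
\item For $w=u$ we now get $Y(u)\lesssim N^{8-b}$. Since $\|q\|^2\lesssim-\int uq_x\lesssim\|q_x\|$, it follows that $\iint u_x^4\lesssim\int_0^T\|q\|^3\|q_x\|\,dt\lesssim Y(u)^{3/2}$.
\end{itemize}
Keeping the weight $k/\omega\sim\theta^{b-3}$ inside the integral of $f^2$, we obtain \eqref{N} with the extra term $N^{12-3b/2}$ on the right. Its exponent is less than $2b+6$ exactly when $b>\frac{12}7$.
\end{remark}

\end{document}
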